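\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{construction}{Construction}

\begin{document}

\title{A Short Proof of the Converse for Multi-Version Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In multi-version coding, each of $n$ servers receives an arbitrary subset of $\nu$ ordered versions of a message and stores one of $q$ symbols. Each version takes one of $M$ values, and any $c$ servers must be able to return their latest common version or a later one. Wang and Cadambe proved that the storage cost $\log q/\log M$ is at least $\nu/(c+\nu-1)$, up to an explicit term that vanishes as $M$ grows. We give a short proof of this converse for arbitrary encoders and decoders. It consists of one Pascal-type recurrence, in which fixing a single stored symbol eliminates either a server or a version. The recurrence yields $M^{\nu}\le c(c+1)\cdots(c+\nu-2)\,q^{c+\nu-1}$ for every $M$, which implies both their general bound and their sharper bound for two versions.
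\end{abstract}

\section{Introduction}
A distributed storage system whose data changes must serve recent data even while an update has reached only some of its servers. Multi-version coding, formulated by Wang and Cadambe \cite{WC}, measures the storage that this requires. Their central theorem is a lower bound on the storage per server, and its proof has to allow for two freedoms in the code:
\begin{enumerate}
\item[i)] A server may mix the versions that it has received in any way, linear or not.
\item[ii)] The decoder has several correct answers, and the one it returns may depend on the message values.
\end{enumerate}
In this paper we give a proof that handles both in about a page. We first describe the problem and the idea of the proof, and then discuss earlier work.

\subsection{Informal Problem Description}
Versions $W_1,\dots,W_\nu$ of a message, oldest first, are sent to $n$ servers. Each server receives some of them and encodes these without knowing what the other servers have. A reader contacts $c$ servers. If they have a version in common, the reader must recover the latest such version or a later one.

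Take the size of a version as the unit. For one version, $1/c$ units per server suffice. The converse says that $\nu$ versions need about $\nu/(c+\nu-1)$ units, as if all of them had to fit into $c+\nu-1$ stored symbols.

The number $c+\nu-1$ arises as follows. Give the first server every version, and fix the symbol that it stores. If the decoder never returns a version that only this server has received, then the other servers form a code on their own, and we discard the server. If it does return such a version, then that version is determined by the other versions, and we discard the version. Either step costs one symbol and lowers $c+\nu$ by one.

\subsection{Background and Motivation}\label{sec:background}
Multi-version coding abstracts the storage aspect of shared memory emulation \cite{ABD}. In the first formulation \cite{WC-ISIT}, the reader had to return exactly the latest common version. Later versions were admitted in \cite{WC-Allerton}.

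Khabbazian \cite[Proposition 2]{Kh} gave a short greedy argument for the value $\nu/(c+\nu-1)$. It builds a decreasing sequence of server states, dropping a version whenever the servers chosen so far would hold enough information to decode it. That argument reasons with the amount of information held about each version, and assumes that successful decoding means having enough information about some one version. It does not address freedom ii).

The converse for arbitrary codes is \cite[Theorem 2]{WC}. Its proof restricts attention to message tuples with distinct entries and runs an algorithm on each tuple. The algorithm outputs $c+\nu-1$ symbols, $\nu$ server indices and a permutation. Seven properties of the algorithm and four lemmas are then used to show that the output determines the tuple. The later treatments that we know of either quote the bound \cite{ACLT} or adapt this proof, to shared memory emulation \cite{CWL} and to correlated versions \cite{AC}.

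\subsection{Contributions and Organization}
Our contribution is a proof of the converse by a single recurrence. We keep an idea common to \cite{Kh} and \cite{WC}: use nested states, and drop a version once the earlier servers reveal it. The split into two cases also resembles the usual inductive proof of the Sauer--Shelah lemma \cite{Sauer}. Two steps make the proof short.

First, we bound the size of an \emph{arbitrary set} of message tuples on which a code works. Discarding a server or a version then gives a smaller instance of the same problem. We therefore examine only one server, and have no algorithm to analyze or invert.

Second, among the values that this server reveals, we single out the largest. The algorithm of \cite{WC} makes a similar choice to break ties. Here the choice itself proves the injectivity that we need, even when versions have equal values, so no restriction to distinct entries is required.

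Section \ref{sec:model} gives the model and Section \ref{sec:results} states the results. Section \ref{sec:construction} verifies the code construction of \cite{WC}, so that both main theorems of that paper are proved here. Section \ref{sec:converse} proves the converse and is independent of Section \ref{sec:construction}. Section \ref{sec:conclusion} concludes.

\section{System Model: Multi-version Codes}\label{sec:model}
We write $[m]=\{1,\dots,m\}$. For $V\subseteq[\nu]$, the set $[M]^V$ consists of the tuples $W=(W_j)_{j\in V}$ with entries in $[M]$, and $W_S$ is the restriction of $W$ to $S\subseteq V$. The parameters $n,c,\nu,M,q$ are positive integers with $n\ge c$ and $M\ge2$. The \emph{state} of a server is the set of indices of the versions that it has received. The following definitions are those of \cite{WC}.

\begin{definition}[Multi-version code]\label{def:code}
An $(n,c,\nu,M,q)$ \emph{multi-version code} has
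\begin{itemize}
\item an encoder $\varphi^{(i)}_S:[M]^S\to[q]$ for each server $i\in[n]$ and each state $S\subseteq[\nu]$, and
\item a decoder $\psi^{(T)}_{\mathbf S}:[q]^c\to[M]\cup\{\mathrm{NULL}\}$ for each tuple of states $\mathbf S=(S_1,\dots,S_n)$ and each set $T\subseteq[n]$ of $c$ servers.
\end{itemize}
For every $W\in[M]^{[\nu]}$, the decoder $\psi^{(T)}_{\mathbf S}$ applied to $\big(\varphi^{(i)}_{S_i}(W_{S_i})\big)_{i\in T}$ must return $W_j$ for some $j\ge\max\bigcap_{i\in T}S_i$ if this intersection is nonempty, and $\mathrm{NULL}$ if it is empty. The \emph{storage cost} of the code is $\log q/\log M$.
\end{definition}

\begin{definition}[Causal code]
A code is \emph{causal} if, for all $i$, $S$ and $j\in S$, the symbol $\varphi^{(i)}_S(W_S)$ is a function of $\varphi^{(i)}_{S-\{j\}}(W_{S-\{j\}})$ and $W_j$.
\end{definition}

\section{Main Results}\label{sec:results}

\subsection{Achievability}
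\begin{theorem}[{\cite[Theorem 1]{WC}}]\label{thm:ach}
Let $t=\lceil (c-1)/\nu\rceil+1$ if $c\ge(\nu-1)^2$, and $t=\lceil c/(\nu-1)\rceil$ otherwise. For suitable $M$ and $q$, there is a causal $(n,c,\nu,M,q)$ multi-version code with storage cost
\[
\max\left\{\frac{\nu}{c}-\frac{\nu-1}{tc},\ \frac1t\right\}.
\]
\end{theorem}
When $\nu$ divides $c-1$, this cost equals $\nu/(c+\nu-1)$.

\subsection{Converse}
For positive integers $k$ and $r$, let
\[
B(k,r)=k(k+1)\cdots(k+r-2).
\]
The product has $r-1$ factors, so $B(k,1)=1$.

\begin{theorem}\label{thm:conv}
Every $(n,c,\nu,M,q)$ multi-version code satisfies
\begin{equation}\label{eq:main}
M^\nu\le B(c,\nu)\,q^{c+\nu-1}.
\end{equation}
In particular,
\begin{equation}\label{eq:WC}
\frac{\log q}{\log M}\ge\frac{\nu}{c+\nu-1}-\frac{\log\big(\nu^\nu\binom{c+\nu-1}{\nu}\big)}{(c+\nu-1)\log M}.
\end{equation}
\end{theorem}

Inequality \eqref{eq:WC} is \cite[Theorem 2]{WC}, where it is stated for $n\ge c+\nu-1$ and $M\ge\nu$. Inequality \eqref{eq:main} is stronger: the constant inside the logarithm is reduced by the factor $(c+\nu-1)\nu^\nu/\nu!$. For $\nu=1$ it is the Singleton bound $M\le q^c$. For $\nu=2$ it reads $M^2\le c\,q^{c+1}$, which is the refinement that \cite{WC} obtains by a separate argument.

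\section{Code Construction}\label{sec:construction}
We use the storage allocation of \cite{WC}, realized with polynomial evaluations. Only the presentation in this section is ours.

\begin{construction}\label{con}
Let $a=\max\{c,\nu(t-1)+1\}$, and let $\mathbb F$ be a finite field with at least $na$ elements. View each version as a polynomial over $\mathbb F$ of degree less than $tc$. Give each server $a$ points of $\mathbb F$, all $na$ points being distinct, and call $c$ points of each server \emph{primary}. A server in state $S$ stores the evaluations of $W_{\max S}$ at its primary points and the evaluations of $W_1$ at its other points. It stores zeros in place of the former if $S=\emptyset$, and in place of the latter if $1\notin S$.
\end{construction}

\begin{IEEEproof}[Proof of Theorem \ref{thm:ach}]
The cost is $a/(tc)$, as claimed. The code is causal, because an arriving version only overwrites some entries with its own evaluations.

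We have $(\nu-1)(t-1)<c$. This is immediate if $t=\lceil c/(\nu-1)\rceil$. In the other case, $\nu(t-1)\le c+\nu-2$ and $(\nu-1)(\nu-2)<c$, so $\nu(\nu-1)(t-1)\le(\nu-1)c+(\nu-1)(\nu-2)<\nu c$.

Consider $c$ servers with a common version. If $t$ of them have the same latest version $j\ge2$, they hold $tc$ evaluations of $W_j$, and $W_j$ is a correct answer. Otherwise at most $(\nu-1)(t-1)<c$ of them have a latest version other than $1$. Some server is then in state $\{1\}$, so Version $1$ is the only common version. The servers hold at least $ca-c(\nu-1)(t-1)\ge tc$ evaluations of $W_1$, which determine it.
\end{IEEEproof}

\section{Proof of the Converse}\label{sec:converse}
We define what it means for a set of message tuples to be storable on $k$ servers, prove a recurrence for the largest size of such a set, and solve the recurrence. Throughout, $M$ and $q$ are fixed.

\subsection{Storable Sets}
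Let $V\subseteq[\nu]$ be nonempty. A \emph{$k$-chain} in $V$ is a tuple of states $\mathbf S=(S_1,\dots,S_k)$ with $V\supseteq S_1\supseteq\dots\supseteq S_k\ne\emptyset$. Servers in these states have together received the versions in $S_1$, and their latest common version is $\max S_k$. For $W\in[M]^V$, define the set of \emph{acceptable values}
\[
A(\mathbf S,W)=\{W_j:\ j\in S_1,\ j\ge\max S_k\}.
\]

\begin{definition}[Storable set]
A set $\mathcal F\subseteq[M]^V$ is \emph{$k$-storable} if there are functions $\varphi^{(i)}_S:[M]^S\to[q]$ and $\psi_{\mathbf S}:[q]^k\to[M]\cup\{\mathrm{NULL}\}$ such that
\begin{equation}\label{eq:storable}
\psi_{\mathbf S}\big(\varphi^{(1)}_{S_1}(W_{S_1}),\dots,\varphi^{(k)}_{S_k}(W_{S_k})\big)\in A(\mathbf S,W)
\end{equation}
for every $W\in\mathcal F$ and every $k$-chain $\mathbf S$ in $V$. Let $N(k,r)$ be the largest size of a $k$-storable set with $|V|=r$.
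\end{definition}

The first lemma says that a decoder cannot return a value that none of its servers has received. A statement of this kind appears as \cite[Remark 1]{WC}.

\begin{lemma}\label{lem:start}
If an $(n,c,\nu,M,q)$ multi-version code exists, then $[M]^{[\nu]}$ is $c$-storable.
\end{lemma}
\begin{IEEEproof}
Use the encoders and decoders of the first $c$ servers, with all other servers in the empty state. Given a $c$-chain $\mathbf S$ and a tuple $W$, let $m=\max S_c$. Form $W'$ from $W$ by replacing every entry outside $S_1$ with $W_m$. The servers store the same symbols for $W$ and $W'$, so the output for $W$ is $W'_j$ for some $j\ge m$. This is $W_j$ if $j\in S_1$ and $W_m$ otherwise. In both cases it lies in $A(\mathbf S,W)$.
\end{IEEEproof}

\subsection{The Recurrence}
\begin{lemma}\label{lem:rec}
We have $N(1,r)\le q^r$, and for $k\ge2$,
\begin{equation}\label{eq:rec}
N(k,r)\le q\,\big[\,N(k-1,r)+(r-1)\,N(k,r-1)\,\big],
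\end{equation}
where the second term is absent if $r=1$.
\end{lemma}
\begin{IEEEproof}
Let $\mathcal F\subseteq[M]^V$ be $k$-storable, with $|V|=r$. Suppose first that $k=1$. The only acceptable value for the chain $(\{j\})$ is $W_j$, and its decoder has only $q$ possible inputs. So each coordinate takes at most $q$ values on $\mathcal F$, and $|\mathcal F|\le q^r$.

Now let $k\ge2$. Fix $x\in[q]$ and let $\mathcal G=\{W\in\mathcal F:\varphi^{(1)}_V(W)=x\}$. It suffices to bound $|\mathcal G|$ by the bracket in \eqref{eq:rec}. For $W\in\mathcal G$ and a $(k-1)$-chain $\mathbf R=(S_2,\dots,S_k)$ in $V$, let
\[
d(\mathbf R,W)=\psi_{(V,S_2,\dots,S_k)}\big(x,\varphi^{(2)}_{S_2}(W_{S_2}),\dots,\varphi^{(k)}_{S_k}(W_{S_k})\big)
\]
be the output when the first server has all versions. Call $d(\mathbf R,W)$ a \emph{leak} of $W$ if it is not in $A(\mathbf R,W)$. Note that both $d(\mathbf R,W)$ and $A(\mathbf R,W)$ depend on $W$ only through $W_{S_2}$.

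\textbf{Case I: tuples without a leak.} These form a $(k-1)$-storable set, with encoders $\varphi^{(2)},\dots,\varphi^{(k)}$ and decoders $\psi_{(V,S_2,\dots,S_k)}(x,\cdot)$. So there are at most $N(k-1,r)$ of them.

\textbf{Case II: tuples with a leak.} Let $d(\mathbf R,W)$ be the largest leak of $W$, in the usual order on $[M]$. By \eqref{eq:storable}, it equals $W_u$ for some $u\in V$ with $u\ge\max S_k$. Since it is a leak, $u\notin S_2$. In particular $u\ne\max S_k$, so $u>\min V$. The tuples with a leak are therefore covered by the $r-1$ sets
\[
\mathcal G_u=\{W\in\mathcal G:\ \text{the largest leak of $W$ is $W_u$, and arises from a chain with $u\notin S_2$}\},
\]
where $u\in V-\{\min V\}$.

Deleting coordinate $u$ is one-to-one on $\mathcal G_u$. Indeed, suppose that $W,W'\in\mathcal G_u$ agree outside $u$. The leak $W_u$ of $W$ arises from a chain with $u\notin S_2$. For this chain $W_{S_2}=W'_{S_2}$, so $W_u$ is also a leak of $W'$. The largest leak of $W'$ is $W'_u$, and hence $W_u\le W'_u$. By symmetry, $W_u=W'_u$.

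The image of $\mathcal G_u$ in $[M]^{V-\{u\}}$ is $k$-storable with the original functions, because \eqref{eq:storable} does not involve $W_u$ when $\mathbf S$ is a chain in $V-\{u\}$. Thus $|\mathcal G_u|\le N(k,r-1)$. Adding the two cases gives the required bound on $|\mathcal G|$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:conv}}
\begin{IEEEproof}
We show that $N(k,r)\le B(k,r)\,q^{k+r-1}$ by induction on $k+r$. For $k=1$, this follows from $N(1,r)\le q^r$. For $k\ge2$, it follows from \eqref{eq:rec} and the identity
\[
B(k-1,r)+(r-1)\,B(k,r-1)=B(k,r).
\]
For $r=1$ the identity reads $1=1$. For $r\ge2$, dividing it by $B(k,r-1)$ gives $(k-1)+(r-1)=k+r-2$.

By Lemma \ref{lem:start}, $M^\nu\le N(c,\nu)$, which proves \eqref{eq:main}. Finally,
\[
B(c,\nu)\le c(c+1)\cdots(c+\nu-1)=\nu!\binom{c+\nu-1}{\nu}\le\nu^\nu\binom{c+\nu-1}{\nu},
\]
so taking logarithms in \eqref{eq:main} gives \eqref{eq:WC}.
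\end{IEEEproof}

\begin{remark}\label{rmk:order}
The proof uses only nested states, but the discarded version $u$ need not be the latest one. Wang and Cadambe observed that their worst-case states may likewise require versions to arrive out of order. This cannot be avoided: the bound is false if only the states $[1],\dots,[\nu]$ occur.

Take $c=12$ and $\nu=3$. View each version as a polynomial of degree less than $24$ over a large field, and give each server five evaluation points of its own. A server stores five evaluations of $W_1$ in state $[1]$, five of $W_2$ in state $[2]$, and three of $W_2$ and two of $W_3$ in state $[3]$. If all twelve servers have Version $3$, they recover $W_3$. Otherwise, either at least eight have Version $2$ and recover $W_2$, or at least five are in state $[1]$ and recover $W_1$. Each answer is correct, and the cost is $5/24<3/14=\nu/(c+\nu-1)$ for arbitrarily large $M$.
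\end{remark}

\section{Concluding Remarks}\label{sec:conclusion}
We have derived the converse for multi-version coding from the recurrence \eqref{eq:rec}, with a smaller lower-order term and one argument for all $\nu$ and $M$. The leading term is that of \cite{Kh,WC}. We leave the following questions open.
\begin{itemize}
\item When $\nu$ does not divide $c-1$, there is in general a gap between Theorems \ref{thm:ach} and \ref{thm:conv}. What is the optimal cost in this case?
\item The factor $B(c,\nu)$ counts the ways in which the cases of Lemma \ref{lem:rec} can succeed one another. Can it be removed from \eqref{eq:main}?
\item By Remark \ref{rmk:order}, in-order delivery can lower the cost below $\nu/(c+\nu-1)$. How large can the saving be?
\end{itemize}

\end{document}
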